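\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dist}{\operatorname{dist}}

\title{Monopoles of arbitrary mass on arbitrary AC $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every asymptotically conical (AC) $3$-manifold carries irreducible $SU(2)$ monopoles with any prescribed positive masses at its ends and with all sufficiently large charges. This removes both hypotheses, $b^2(X)=0$ and large mass, from Oliveira's existence theorem. If there is one end and $b^2(X)\le 1$, all positive masses and charges occur. In general a lower bound on the charges is necessary.
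\end{abstract}

Let $(X^3,g)$ be a connected, oriented, asymptotically conical manifold with radius function $\rho\geq1$ (definition \ref{def:AC}). Its ends are modeled on cones over closed connected surfaces $\Sigma_1,\dots,\Sigma_l$, and $\Sigma_j(r)$ denotes the level set $\{\rho=r\}$ in the $j$-th end. We give $\mathfrak{su}(2)$ the inner product $-2\operatorname{tr}(ab)$. A \emph{monopole of mass} $\vec m\in(0,\infty)^l$ consists of a smooth $SU(2)$ connection $A$ and a smooth section $\Phi$ of the adjoint bundle such that
\begin{equation}\label{eq:mon}
*F_A=\nabla_A\Phi ,
\end{equation}
$\nabla_A\Phi\in L^2$, and $|\Phi|\to m_j$ uniformly along the $j$-th end. Its \emph{charge} $\vec k\in\Z^l$ lists the degrees over the $\Sigma_j(r)$, for large $r$, of the $(-i/2)$-eigenline of $\Phi/|\Phi|$. It is \emph{irreducible} if $\Phi$ is not a function times a parallel section. It is \emph{unobstructed} if the adjoint $d_2^*$ of the linearization of \eqref{eq:mon} has no kernel in $L^2$.

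Oliveira \cite[Theorem 1]{O} constructed monopoles of every positive charge when $b^2(X)=0$, which forces $l=1$, and the mass is large. Our main result needs neither assumption.

\begin{theorem}\label{th:1}
Let $(X,g)$ be any AC $3$-manifold and $\vec m\in(0,\infty)^l$. There is $k_0$ such that, for every $\vec k\in\Z^l$ with all $k_j\ge k_0$, there is an irreducible unobstructed monopole of mass $\vec m$ and charge $\vec k$. Moreover:
\begin{enumerate}
\item if $m_1=\dots=m_l$, and in particular if $l=1$, then $k_0$ depends only on $(X,g)$;
\item if $l=1$ and $b^2(X)\le1$, one can take $k_0=1$.
\end{enumerate}
\end{theorem}

One can also say where the monopoles may be placed. Let $G$ be the Green function of $X$ and $h_{\vec m}$ the harmonic function with limit $m_j$ along the $j$-th end. For a tuple $p=(p_1,\dots,p_k)$ of distinct points set
\begin{equation}\label{eq:phi}
\phi=h_{\vec m}-4\pi\sum_{i=1}^kG(\cdot,p_i).
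\end{equation}
As in \cite{O}, the periods of $\frac1{4\pi}*d\phi$ define a class $\fb_{\vec m}(p)\in H^2(X,\R/\Z)$, which vanishes exactly when $\phi$ is the Higgs field of a Dirac monopole. Let $\cH$ be the space of closed and coclosed $1$-forms in $L^2$. It has dimension $b^2(X)$, and for $\omega\in\cH$ we write $|\omega|_p^2=\sum_i|\omega(p_i)|^2$.

\begin{theorem}\label{th:2}
Given $(X,g)$, $k\ge1$ and $m_0,K>0$, there is $R$ with the following property. Suppose that $m=\min_jm_j\ge m_0$ and that
\begin{gather}
\dist(p_i,p_j)\ge R/m\quad(i\ne j),\qquad \rho(p_i)\ge R/m,\label{eq:sep}\\
\max_jm_j\le(1+R^{-1})m,\qquad\fb_{\vec m}(p)=0,\qquad\sup_X|\omega|\le K|\omega|_p\quad(\omega\in\cH).\label{eq:reg}
\end{gather}
Then, for every flat twist in $H^1(X,\mathbb S^1)$ and every choice of phases at the $p_i$, the approximate solution of proposition \ref{prop:app} deforms to an irreducible unobstructed monopole of mass $\vec m$. Its charges are $k_j=\frac1{4\pi}\int_{\Sigma_j(r)}*d\phi$ for large $r$, and they add up to $k$. Its Higgs field vanishes somewhere in each ball $B(p_i,1/m)$ and nowhere else.
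\end{theorem}

Some lower bound on the charges in theorem \ref{th:1} is unavoidable. Put $\Lambda_j(\vec m)=\frac1{4\pi}\int_{\Sigma_j(r)}*dh_{\vec m}$.

\begin{theorem}\label{th:3}
Every irreducible monopole satisfies $k_j>\Lambda_j(\vec m)$ for all $j$. In the other direction:
\begin{enumerate}
\item if $l=2$, $b^2(X)=1$ and $\vec k\in\Z^2$ satisfies these inequalities, then for all large $t$ there is an irreducible unobstructed monopole of charge $\vec k$ and mass $\vec m+(t,t)$;
\item if $l=1$ and $k\ge\max\{1,b^2(X)\}$, then there is an irreducible unobstructed monopole of charge $k$ for every large mass.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $b^2(X)=0$, condition \eqref{eq:reg} is void. Theorem \ref{th:2} then contains \cite[Theorem 1]{O}, lowers the separation $4m^{-1/2}$ required there to $R/m$, and applies to any mass once the points are far out. If $b^2(X)\neq0$, it applies at large mass to every regular zero of $\fb_{\vec m}$. An extension to $b^2(X)\ne0$ was anticipated in \cite[Remark 2]{O}.
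\item The map $\Lambda$ is linear, vanishes on $(1,\dots,1)$, and satisfies $4\pi\sum_jm_j\Lambda_j=\|dh_{\vec m}\|_{L^2}^2$. So for unequal masses $k_0$ must depend on $\vec m$, and item 1 of theorem \ref{th:3} is sharp.
\item Unobstructedness is the vanishing of the cokernel of $d_2$ at the weight used in \cite{O}, where Kottke's virtual dimension \cite{K} is $4k+b^1(X)-b^2(X)-1$. We do not prove the analogue of \cite[Theorem 2]{O}, that the gluing parameters are local coordinates on the moduli space.
\end{enumerate}
\end{remark}

The paper is organized as follows. Section \ref{sec:pre} collects the linear theory. Section \ref{sec:dirac} builds the Dirac monopoles, from two groups of points. The first group lies far out and is balanced so that $\fb_{\vec m}$ has a regular zero. The second lies much further out and adjusts the masses of the ends independently. Its size is unbounded, so the gluing estimates must not depend on the number of points. Such estimates are proved in section \ref{sec:proof}. There the linearized equation is solved modulo $\cH$, and then $\cH$ is cancelled by infinitesimal translations of the glued monopoles. Section \ref{sec:small} proves theorem \ref{th:3}.

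Gluing well separated BPS monopoles goes back to Taubes \cite{JT}. Braam \cite{B} treated asymptotically hyperbolic manifolds. Floer \cite{Fl} and Ernst \cite{E} treated asymptotically Euclidean ones, and for those metrics some of our statements may overlap with theirs. The closest work is \cite{O}, from which we take the map $\fb_{\vec m}$ and the overall scheme. The later constructions of Habibi Esfahani \cite{Es} on closed manifolds and of Wang and Kimura \cite{WK} on asymptotically cylindrical ones also assume $b^2=0$. Fadel and Oliveira \cite{FO} and Fadel \cite{Fa} study the opposite problem, the degeneration of monopoles as the mass tends to infinity. Our second group of points is a version of Bolognesi's magnetic bags \cite{Bo}, which were realized on $\R^3$ by Taubes \cite{T} and by Sun and Wang \cite{SW}. Other borrowed ideas are credited where they are used.

\section{Preliminary Remarks}\label{sec:pre}

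We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_q$ for the $L^q$ norm, and $\Delta=d^*d$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\subsection{Linearized Operator}

Let $(A,\Phi)$ be any pair and $e=*F_A-\nabla_A\Phi$. Adding $v=(a,\psi)$ to the pair changes $e$ to $e+d_2v+N(v,v)$, where $N$ is symmetric bilinear and
$$d_2v=*d_Aa-\nabla_A\psi+[\Phi,a],\qquad N(v,v)=\tfrac12*[a\wedge a]-[a,\psi].$$
The adjoint is $d_2^*u=(*d_Au-[\Phi,u],-d_A^*u)$. With $d_1\xi=(-\nabla_A\xi,-[\Phi,\xi])$ one has $d_2d_1\xi=-[e,\xi]$, so $|d_1^*d_2^*u|\le C|e||u|$. For compactly supported sections, integration by parts and the Weitzenb\"ock formula give
\begin{align}
\|d_2^*u\|^2&=\|d_Au\|^2+\|d_A^*u\|^2+\|[\Phi,u]\|^2+O\Big(\int|\nabla_A\Phi||u|^2\Big),\label{eq:W1}\\
\|d_2^*u\|^2&=\|\nabla_Au\|^2+\|[\Phi,u]\|^2+O\Big(\int(|Ric|+|e|)|u|^2\Big),\label{eq:W2}\\
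\|\nabla_Av\|^2&\le\|d_2v\|^2+\|d_1^*v\|^2+C\int(|Ric|+|F_A|+|\nabla_A\Phi|)|v|^2.\label{eq:W3}
\end{align}
The symbol of $d_2^*$ at $\xi$ is $|\xi|$ times an isometry. Hence, for a Lipschitz function $\theta$,
\begin{equation}\label{eq:IMS}
\langle d_2^*u,d_2^*(\theta^2u)\rangle=|d_2^*(\theta u)|^2-|d\theta|^2|u|^2 .
\end{equation}
Finally, $(A,\Phi)$ is a monopole for $g$ if and only if $(A,\Phi/s)$ is one for $s^2g$.

\subsection{Analysis on AC Manifolds}

\begin{definition}\label{def:AC}
A complete manifold $(X^3,g)$ is AC if, outside a compact set, it is identified with the end of a cone $g_C=dr^2+r^2g_\Sigma$ over a closed surface $\Sigma=\bigsqcup_j\Sigma_j$, so that $|\nabla^n(g-g_C)|=O(r^{\nu-n})$ for some $\nu<0$ and all $n\geq0$. A radius function is a smooth $\rho\ge1$ which equals $r$ outside a compact set.
\end{definition}

We use the following standard facts. Their constants do not change when $(g,\rho)$ is replaced by $(s^2g,s\rho)$.

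Balls of radius $r$ have volume at most $Cr^3$. There is $c_0\in(0,1)$ such that on each ball $B(x,c_0\rho(x))$ the function $\rho$ is within a factor $2$ of $\rho(x)$, and there are normal coordinates in which $g$ is within a factor $2$ of the Euclidean metric $g_E$, with
$$|g-g_E|\le Cr^2\rho^{-2},\qquad|\partial g|\le Cr\rho^{-2},\qquad|\partial^ng|\le C_n\rho^{-n},\qquad r=\dist(x,\cdot).$$
So interior elliptic estimates and Harnack's inequality hold uniformly on these balls. If $f/\rho$ and $df$ are in $L^2$, then
\begin{equation}\label{eq:Sob}
\|f/\rho\|+\|f\|_6\le C\|df\|.
\end{equation}
The first bound follows from Hardy's inequality on rays and Poincar\'e's inequality on a compact piece, and the second by summing over dyadic annuli. The Sobolev inequality implies a Gaussian upper bound for the heat kernel \cite[Chapters 14, 15]{Gr}, and therefore
\begin{equation}\label{eq:G}
0<G(x,y)\le C\dist(x,y)^{-1}.
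\end{equation}
We also write $G$ for the associated integral operator. If $h_0$ is smooth and equals $m_j$ far out on the $j$-th end, then $h_{\vec m}=h_0-G\Delta h_0$. In particular $dh_{\vec m}=O(\rho^{-2})$.

Fix a large $r_0$, and put $X_0=\{\rho\le r_0\}$ and $b=b^2(X)$. For a closed compactly supported $1$-form $\eta$ set
$$u_\eta=-Gd^*\eta,\qquad\omega_\eta=\eta+du_\eta .$$
Then $u_\eta=O(\rho^{-1})$, $du_\eta=O(\rho^{-2})$ and $\omega_\eta\in\cH$. The next lemma is well known \cite{L}.

\begin{lemma}\label{lem:H}
The map $[\eta]\mapsto\omega_\eta$ is an isomorphism $H^1_c(X,\R)\to\cH$. In particular $\dim\cH=b$.
\end{lemma}
\begin{proof}
If $\eta=df$ with $f$ compactly supported, then $u_\eta=-f$. If $\omega_\eta=0$, then $u_\eta$ is locally constant near infinity, hence compactly supported. So the map is well defined and injective.

Any $\omega\in\cH$ is $O(\rho^{-3/2})$ by interior estimates. Thus its periods on the ends vanish, and there $\omega=du$ with $u\to0$. Extend $u$ to $X$ and put $\eta=\omega-du$. Then $u-u_\eta$ is harmonic and tends to $0$, so $\omega=\omega_\eta$.
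\end{proof}

\begin{lemma}\label{lem:ab}
For each $1$-form $f\in L^2$ orthogonal to $\cH$ there is $v=(a,\psi)$, linear in $f$, with $*da-d\psi=f$ and $\|\nabla v\|+\|v/\rho\|\le C\|f\|$. The constant is scale invariant.
\end{lemma}
\begin{proof}
The orthogonal sum $dC_c^\infty\oplus*d\Omega^1_c$ is dense in $\cH^\perp$. The first summand is handled by \eqref{eq:Sob}, so let $B=*f\in d\Omega_c^1$. Hodge theory on the compact manifold $X_0$ gives a primitive $a$ of $B$ there, with $W^{1,2}$ norm at most $C\|B\|$. Continue it over the ends by
$$a(r)=a|_{\{r_0\}\times\Sigma}+\int_{r_0}^r\iota_{\partial_r}B .$$
The tangential parts match, so $da=B$ weakly on $X$. Using $L^2(\Sigma,g_\Sigma)$ norms, Hardy's inequality reads
$$\int_{r_0}^\infty r^{-2}\|a(r)\|^2dr\le C\|a(r_0)\|^2+C\int_{r_0}^\infty\|\partial_ra\|^2dr .$$
With the trace theorem this gives $\|a/\rho\|\le C\|B\|$.

Now replace $a$ by the primitive of $B$ which minimizes $\|a/\rho\|$. It is linear in $B$ and satisfies $d^*(\rho^{-2}a)=0$, so $|d^*a|\le C|a|/\rho$. Since $|Ric|\le C\rho^{-2}$, Bochner's formula for $\chi(\rho/R)a$, with $R\to\infty$, gives $\|\nabla a\|\le C\|B\|$. Both sides of the estimate scale in the same way.
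\end{proof}

We also need to know that elements of $\cH$ do not decay too quickly. The proof uses Almgren's frequency function, as in \cite{GL}. Put $I_\omega(r)=\int_{\rho\ge r}|\omega|^2$.

\begin{lemma}\label{lem:doub}
There are $C,n_0$ such that $I_\omega(r)\le CI_\omega(2r)$ and $\|\omega\|^2\le Cr^{n_0}I_\omega(r)$ for all $\omega\in\cH$ and $r\ge r_0$.
\end{lemma}
\begin{proof}
Let $\omega\ne0$. On $\{\rho\geq r_0\}$ write $\omega=du$, with $u$ harmonic and $O(\rho^{-1})$. Let $u_n$ be its derivative along $\nabla\rho/|d\rho|$, and set $J(r)=\int_{\rho=r}u^2|d\rho|$. By unique continuation $I=I_\omega$ is positive. Since $I=-\int_{\rho=r}uu_n$, so is $J$. The divergence theorem for $u^2\nabla\rho$ gives
\begin{equation}\label{eq:J}
J'=-2I+\big(2r^{-1}+O(r^{\nu-1})\big)J .
\end{equation}
The field $V=\rho\nabla\rho/|d\rho|^2$ has $\nabla V=\mathrm{Id}+O(\rho^\nu)$. Hence $|du|^2V-2(Vu)\nabla u$ has divergence $(1+O(\rho^\nu))|du|^2$. Integrating over $\{\rho\ge r\}$ and using Cauchy--Schwarz,
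$$I'=\big(r^{-1}+O(r^{\nu-1})\big)I-2\int_{\rho=r}\frac{u_n^2}{|d\rho|}\le\big(r^{-1}+Cr^{\nu-1}\big)I-\frac{2I^2}J .$$
It follows that $(\log(rI/J))'\le Cr^{\nu-1}$, which is integrable. At $r_0$ the ratio $rI/J$ is bounded on the unit sphere of $\cH$. So $rI\le CJ$ for all $r\geq r_0$ and all $\omega$, and \eqref{eq:J} gives $J(r)\le CJ(2r)$.

Along each ray $u(r)^2\le r^{-1}\int_r^\infty t^2(\partial_tu)^2dt$, so also $J\le CrI$. This proves the first inequality. The second follows by iteration, as $I_\omega(r_0)^{1/2}$ is a norm on $\cH$.
\end{proof}

\subsection{The BPS Monopole}

On $\R^3\setminus\{0\}$ let $(A_E,(\lambda-r^{-1})\sigma)$ be the Dirac monopole of charge $1$ and mass $\lambda$, where $\sigma$ is a parallel unit section. The BPS monopole $(A^\lambda,\Phi^\lambda)$ is smooth on $\R^3$, see \cite{JT}. It satisfies
$$\Phi^\lambda=H_\lambda(r)\sigma,\qquad H_\lambda=\lambda\coth\lambda r-\frac1r,\qquad|A^\lambda-A_E|=|\nabla_{A^\lambda}\sigma|=\frac{\sqrt2\,\lambda}{\sinh\lambda r}.$$
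Let $z_\lambda$ be the BPS pair minus the Dirac pair. Uniformly for $\lambda$ in a compact subset of $[\frac9{10},\infty)$,
\begin{equation}\label{eq:z}
|z_\lambda|+|\nabla_{A_E}z_\lambda|\le Ce^{-3r/4}\quad(r\ge1),\qquad r^2H_\lambda'\nearrow1\quad(r\to\infty).
\end{equation}

For $c\in\R^3$ the infinitesimal translation $t_c=(\iota_cF_{A^\lambda},\nabla_c\Phi^\lambda)$ satisfies $d_2t_c=0$. Its component along $\sigma$ is $H_\lambda'\,(\iota_c{*dr},dr(c))$, and $*(dr\wedge\iota_c{*dr})=dr(c)\,dr-c^\flat$. Therefore, for large $T$,
\begin{equation}\label{eq:trans}
d_2\big(\chi(r/T)t_c\big)=\kappa(r)\,c^\flat\sigma+f_c,\qquad\kappa=-T^{-1}\chi'(r/T)H_\lambda' .
\end{equation}
Both terms are supported in $\{T\le r\le2T\}$, and
$$f_c\perp\sigma,\qquad|f_c|\le C|c|e^{-3r/4},\qquad0\le\kappa\le CT^{-3},\qquad\int_{\R^3}\kappa\ge2\pi .$$

\section{Dirac Monopoles}\label{sec:dirac}

Let $\phi$ be as in \eqref{eq:phi}. The form $\frac1{4\pi}*d\phi$ is closed away from the $p_i$ and has flux $1$ around each of them. Its periods modulo $\Z$ thus define
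$$\fb_{\vec m}(p)\in\operatorname{Hom}(H_2(X,\Z),\R/\Z)\cong(\R/\Z)^b .$$
If this class vanishes, the form is the Chern form of a unitary connection on a line bundle $L$ over $X\setminus\{p_i\}$, unique up to a flat twist in $H^1(X,\mathbb S^1)$. On $L\oplus L^{-1}$ we obtain the Dirac monopole $(A_D,\phi\sigma)$, where $\sigma=\operatorname{diag}(-i/2,i/2)$.

If $\eta$ is closed, compactly supported and zero near the $p_i$, integration by parts gives
\begin{equation}\label{eq:per}
\Pi_\eta(\phi):=\frac1{4\pi}\int_X\eta\wedge*d\phi=\Pi_\eta(h_{\vec m})+\sum_iu_\eta(p_i).
\end{equation}
When $\eta$ is a Thom form of a closed surface, this is the period over that surface. Its differential in $p$ is $(\omega_\eta(p_i))_i$. By lemma \ref{lem:H}, $p$ is a regular point of $\fb_{\vec m}$ if and only if $|\cdot|_p$ is a norm on $\cH$.

Fix Thom forms $\eta_1,\dots,\eta_b$, supported in the interior of $X_0$, of surfaces forming a basis of $H_2(X,\Z)=H_2(X_0,\Z)$. Put $\Pi=(\Pi_{\eta_1},\dots,\Pi_{\eta_b})$ and $\mathcal U(p)=\sum_i(u_{\eta_1},\dots,u_{\eta_b})(p_i)$.

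\begin{remark}\label{rem:count}
Suppose that no $p_i$ lies in $X_0$ and that $\Pi(\phi)=0$. Then $\fb_{\vec m}(p)=0$, and $*d\phi$ has no flux through any $\Sigma_j(r_0)$. So for large $r$ the number $\frac1{4\pi}\int_{\Sigma_j(r)}*d\phi$ counts the points on the $j$-th end.
\end{remark}

\subsection{Balanced Configurations}

\begin{proposition}\label{prop:bal}
There is $k_*\ge1$ with the following property. If all $k_j\ge k_*$, there are $c>0$, $R_n\to\infty$, and tuples $q^n$ with $k_j$ points on the $j$-th end, such that
$$\rho(q_i^n)\ge R_n,\qquad\dist(q^n_i,q^n_{i'})\ge cR_n\ \ (i\neq i'),\qquad\mathcal U(q^n)=0,$$
and $|\omega|_{q^n}^2\ge cR_n^{-3}I_\omega(R_n)$ for all $\omega\in\cH$. The same $k_*$ works for all constant multiples of $g$. If $l=1$ and $b\le1$, one can take $k_*=1$.
\end{proposition}
\begin{proof}
The case $b=0$ is trivial, and $u_\eta$ does not change when $g$ is rescaled. For $b\geq1$ there are three steps.

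\emph{1. Passing to the cone.} For each large $R$ choose a basis of $\cH$ which is orthonormal for the quadratic form $R^{-1}I_\omega(R)$. Take the decaying primitives on the ends, and pull them back by $(t,y)\mapsto(Rt,y)$. This gives a map $E_R:(\frac12,\infty)\times\Sigma\to\R^b$, harmonic for the pullback of $R^{-2}g$. These metrics converge smoothly to $g_C$.

By lemma \ref{lem:doub} and Hardy's inequality on rays, $dE_R$ and $E_R/t$ are bounded in $L^2$. So along a sequence $R_n\to\infty$ the maps converge, smoothly on compact sets, to a $g_C$-harmonic map $E$ with $E/t\in L^2$. By interior estimates $E\to0$ as $t\to\infty$.

Let $u=\xi\cdot E$ with $|\xi|=1$. The energy $I_\omega(R)$ is a boundary integral, so the normalization passes to the limit as $-\int_{t=1}u\,\partial_tu=1$. Hence $u\neq0$, and by unique continuation $u$ is not locally constant on any shell $W=(t_1,t_2)\times\Sigma$. Next, $\int_{\rho=r}*\omega=0$ for $\omega\in\cH$. Thus $\int_\Sigma u(t,\cdot)$ is constant in $t$, and it vanishes because $u/t\in L^2$. So $u$ takes both signs on every shell.

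\emph{2. Balancing on the cone.} This step is in the spirit of the averaging sets of Seymour and Zaslavsky \cite{SZ}. Fix a shell $W$. By step 1 the images of $dE$ at the points of $W$ span $\R^b$. Hence $(x_i)\mapsto\sum_iE(x_i)$ is a submersion at some $b$-tuple of distinct points of $W$. The additive semigroup $\Gamma$ generated by $E(W)$ therefore contains a ball $B(y,\delta)$, and so contains $B(ny,n\delta)$ for all $n\geq1$.

Also by step 1, $E(W)$ lies in no half-space $\{\xi\cdot x\ge0\}$. So $-y=\sum_\alpha a_\alpha E(x_\alpha)$ for finitely many $x_\alpha\in W$ and $a_\alpha>0$. Then $\Gamma$ contains $\sum_\alpha\lceil na_\alpha\rceil E(x_\alpha)=-ny+O(1)$. Adding this to $B(ny,n\delta)$ and letting $n\to\infty$ shows that $\Gamma=\R^b$.

Choose a submersive $b$-tuple $x$ of distinct points in $\{1<t<2\}$. Then choose a finite tuple $x'$ in $\{2<t<3\}$ so that the sum of $E$ over both tuples vanishes. Let $k_*$ be the total number of points. Given $k_j\ge k_*$, move the points of $x'$ slightly to make them distinct, and add points with very large $t$ until the $j$-th end has $k_j$ points. The sum of $E$ changes as little as we wish, so a small motion of $x$ makes it zero again. We obtain a regular zero of $\sum_i E(q_i)$ consisting of distinct points.

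If $l=b=1$, then $E$ changes sign on the connected shell $\{1<t<2\}$. By Hopf's lemma it has a zero $x$ with $dE(x)\ne0$, so $x'$ is not needed and $k_*=1$.

\emph{3. Returning to $X$.} By the implicit function theorem, this regular zero is a limit of zeros of $\sum_iE_{R_n}(q_i)$ at which the differentials are uniformly surjective. Undoing the rescaling gives the statement.
\end{proof}

\subsection{Adjusting the Masses}

\begin{proposition}\label{prop:bag}
Suppose all $m_j>2$. For all sufficiently large integers $n_1,\dots,n_l$ there is a set $\mathcal C$ with $n_j$ points on the $j$-th end, and there are radii $D_y$ for $y\in\mathcal C$, with the following properties.
\begin{enumerate}
\item On the $j$-th end $\rho(y)\asymp n_j$ and $D_y\asymp n_j^{2/3}$. The closed balls $\overline B(y,4D_y)$ are disjoint.
\item Let $\phi'=h_{\vec m}-4\pi\sum_{y\in\mathcal C}G(\cdot,y)$. As $\min_jn_j\to\infty$, we have $\phi'\to2$ smoothly on compact sets. Moreover $\phi'\ge2-o(1)$ and $|d\phi'|=o(1)$ uniformly outside $\bigcup_yB(y,D_y)$.
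\end{enumerate}
\end{proposition}
\begin{proof}
We first use a continuous charge distribution. Let $G_0=G(\cdot,x_0)$ with $x_0$ in the interior of $X_0$. The function $\rho^{-1}+\rho^{-1+\nu/2}$ is subharmonic near infinity. By the maximum principle and \eqref{eq:G}, $G_0\asymp\rho^{-1}$ and $dG_0=O(\rho^{-2})$ on the ends.

Choose smooth convex functions $f_j:[0,\infty)\to[2,m_j]$ with $f_j(0)=m_j$, affine on $[0,1]$ and equal to $2$ on $[2,\infty)$. For large $S_j$ let $\bar\phi=f_j(S_jG_0)$ on the $j$-th end and $\bar\phi=2$ on $X_0$. Then $\bar\phi\geq2$ is smooth. On the $j$-th end $|d\bar\phi|\le C/S_j$, and
$$\mu:=-\frac{\Delta\bar\phi}{4\pi}=\frac{S_j^2}{4\pi}f_j''(S_jG_0)|dG_0|^2$$
is supported where $\rho\asymp S_j$, with $0\le\mu\le CS_j^{-2}$. The maximum principle gives $\bar\phi=h_{\vec m}-4\pi G\mu$. The integral of $\mu$ over the $j$-th end is positive and equals $\frac1{4\pi}S_jf_j'(0)\int_{\Sigma_j(r)}*dG_0$. So we can choose $S_j\asymp n_j$ to make it equal to $n_j$.

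Next we replace $\mu$ by points, one end at a time. Write $S=S_j$ and let $\mu_j$ be the part of $\mu$ on this end. Take a maximal $aS^{2/3}$-separated subset $\{x_\alpha\}$ of $\operatorname{supp}\mu_j$, and partition the support into Borel cells contained in the balls $B(x_\alpha,aS^{2/3})$. For a small fixed $a>0$, each cell has mass $\mu_\alpha\le1$.

Cover the support by $O(S^{1/2})$ balls of radius $S^{5/6}$, and sort the $x_\alpha$ into blocks, each inside one such ball. Number the $x_\alpha$ block by block. Keep $x_\alpha$ exactly when
$$\lfloor\mu_1+\dots+\mu_\alpha\rfloor>\lfloor\mu_1+\dots+\mu_{\alpha-1}\rfloor ,$$
the sums being those of the cell masses. This keeps $n_j$ points. In each block the number kept differs from the total mass of the cells by at most $1$. Let $\mathcal C_j$ be the set of kept points and put $D_y=aS^{2/3}/10$. Item 1 holds for $\mathcal C=\bigcup_j\mathcal C_j$.

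Let $x\in X$ lie outside the balls $B(y,D_y/2)$. Put $t=S^{23/24}$ and split $G(x,\cdot)$ into a near and a far part with the cutoff $\chi(\dist(x,\cdot)/t)$. Where $\rho\asymp S$, the far part is at most $C/t$ and has gradient at most $C/t^2$. Comparing block by block, its sum over $\mathcal C_j$ and its $\mu_j$-integral differ by at most
$$C\big(S\cdot S^{5/6}t^{-2}+S^{1/2}t^{-1}\big)\le CS^{-1/12}.$$
A ball $B(x,r)$ has $\mu_j$-mass at most $Cr^3S^{-2}$, and contains at most $Cr^3S^{-2}$ points of $\mathcal C_j$. So the sum and the integral of the near part are both at most $Ct^2S^{-2}=CS^{-1/12}$.

Hence $|\phi'-\bar\phi|\le C\sum_jS_j^{-1/12}$ outside $\bigcup_yB(y,D_y/2)$. Item 2 follows from the bounds on $\bar\phi$ and interior estimates for the harmonic function $\phi'$ on balls of a fixed size.
\end{proof}

\subsection{The Approximate Solution}

Fix $s_0>0$ and $M\ge2$. From here to the end of subsection \ref{ss:non} we work with a metric $s^2g$, $s\ge s_0$, and with the radius function $s\rho$, and we denote these again by $g$ and $\rho$. These metrics have uniformly bounded geometry. Constants $c,C$ may depend on the original metric, on $s_0$ and on $M$, \emph{but not on $s$, on the points, or on their number}. We write $B_i(r)=B(p_i,r)$ and $r_p=\dist(\cdot,\{p_1,\dots,p_k\})$.

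\begin{definition}
A Dirac monopole $(A_D,\phi\sigma)$ with all $m_j\le M$ is \emph{$\epsilon$-admissible} if there are radii $D_i<c_0\rho(p_i)/4$ such that the closed balls $\overline B_i(4D_i)$ are disjoint, $\sum_iD_i^{-2}\le\epsilon^2$, and
$$\phi\ge1,\qquad|d\phi|\le\epsilon\qquad\text{outside }\bigcup_iB_i(D_i).$$
\end{definition}

\begin{proposition}\label{prop:app}
For small $\epsilon$, an $\epsilon$-admissible Dirac monopole and a phase at each $p_i$ give a smooth pair $(A_0,\Phi_0)$ on $X$ which equals the Dirac monopole outside $\bigcup_iB_i(2D_i)$. With $\sigma=\Phi_0/|\Phi_0|$ and $e_0=*F_{A_0}-\nabla_{A_0}\Phi_0$, it satisfies:
\begin{enumerate}
\item $c\min\{1,r_p\}\le|\Phi_0|\le C$, and the eigenline of $\sigma$ has degree one around each $p_i$;
\item $|F_{A_0}|+|\nabla_{A_0}\Phi_0|\le C$ on $X$, and $|\nabla_{A_0}\Phi_0|\le C\epsilon$ outside $\bigcup_iB_i(D_i)$;
\item $|\nabla_{A_0}\sigma|\le Cr_p^{-1}e^{-r_p/2}$ and $|e_0|\le CD_i^{-1}e^{-r_p/2}$ on $B_i(2D_i)$;
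\item for $r_p\le D_i$ near $p_i$, it differs by at most $Cr_p/D_i$ from a BPS monopole of mass $\lambda_i\in[\frac9{10},M+1]$, placed using normal coordinates.
\end{enumerate}
\end{proposition}
\begin{proof}
Work in normal coordinates on $B_i(4D)$, with $D=D_i$. The function $y=\phi+r^{-1}$ satisfies $|\Delta y|\le CD^{-2}r^{-1}$, with no point mass at the origin. Its boundary values lie in $[1,M+D^{-1}]$. The Dirichlet potential of $\Delta y$ is $O(D^{-1})$, and its gradient is $O(D^{-2}\log D)$ for $\frac12\le r\le3D$. The rest of $y$ is harmonic and bounded. Hence
$$\tfrac9{10}\le y\le M+1,\qquad|dy|\le C/D\qquad(\tfrac12\le r\le3D).$$
Let $\lambda=\lambda_i$ be the mean of $y$ on $\{r=1\}$.

On this annulus the curvature forms $*d\phi$ and $*_Ed(-r^{-1})$ of $A_D$ and $A_E$ have the same flux and differ by $O(D^{-1})$. So we can identify the line bundles in such a way that $A_D=A_E+\alpha\sigma$, where $\alpha$ is coclosed on the unit sphere and has no radial component. This identification is unique up to a constant in $\mathbb S^1$, which is the phase. Elliptic estimates on the sphere and radial integration give
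$$|\alpha|+|y-\lambda|\le Cr/D,\qquad|d\alpha|\le C/D.$$
Glue in the bundle of the BPS monopole with this identification, and set
$$(A_0,\Phi_0)=(A^\lambda,\Phi^\lambda)+(1-\chi(r))\,(\alpha,y-\lambda)\sigma-(1-\chi(r/D))\,z_\lambda .$$
This is the BPS pair for $r\le1$. For $r\ge2$ it is $(A_D,\phi\sigma)+\chi(r/D)z_\lambda$, and there $|\Phi_0|\ge\phi\ge\frac25$. All claims except the bound on $e_0$ now follow from \eqref{eq:z} and admissibility.

For $r\le2$, the metric contributes $O(D^{-2})$ to $e_0$ and the term $(\alpha,y-\lambda)$ contributes $O(D^{-1})$. For $r\ge2$ we have $e_0=d_2z+N(z,z)$, where $z=\chi(r/D)z_\lambda$ and $d_2$ is taken at $(A_D,\phi\sigma)$. The same expression vanishes when formed with $z_\lambda$, the Euclidean metric and the Euclidean Dirac monopole. Subtracting the two,
$$|e_0|\le C\big(r^2D^{-2}+rD^{-1}+1_{\{r\ge D\}}\big)e^{-3r/4}\le CD^{-1}e^{-r/2}.$$
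\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

Let $(A_0,\Phi_0)$ be given by proposition \ref{prop:app}. Unless stated otherwise, $\nabla$, $d_1$ and $d_2$ refer to this pair. We introduce norms, find a uniformly bounded right inverse of $d_2$, and solve \eqref{eq:mon} by a contraction argument.

\subsection{Function Spaces}

Write $f^\perp$ for the component of $f$ orthogonal to $\sigma$, which is defined away from the $p_i$. For $\gamma\in(0,\frac14]$, to be fixed in proposition \ref{prop:mod}, let $w=e^{\gamma r_p}$.

\begin{definition}
Let $Y$ be the space of adjoint-valued $1$-forms $f$, and $Z$ the space of pairs $v=(a,\psi)\in W^{1,2}_{loc}$, for which the norms
$$\|f\|_Y=\|f\|+\|wf^\perp\|,\qquad\|v\|_Z=\|\nabla v\|+\|v/\rho\|+\|wv^\perp\|+\|wv^\perp\|_3$$
are finite.
\end{definition}

Kato's inequality and \eqref{eq:Sob} give $\|v\|_6\le C\|v\|_Z$. Multiples of $\sigma$ commute, so $|N(v,v')|\le C(|v^\perp||v'|+|v||v'^\perp|)$. H\"older's inequality and proposition \ref{prop:app} then give
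\begin{equation}\label{eq:N}
\|wN(v,v')\|\le C\|v\|_Z\|v'\|_Z,\qquad\|we_0\|\le C\epsilon .
\end{equation}
The next two lemmas are the source of the uniformity in the number of points. Their constants do not depend on $\gamma$.

\begin{lemma}\label{lem:trace}
If $f$ is a function with $f/\rho,\,df\in L^2$, then $\|wf\nabla\sigma\|\le C\|df\|$.
\end{lemma}
\begin{proof}
Let $\bar f_i$ be the mean of $f$ on $B_i(2D_i)$. On this ball $w^2|\nabla\sigma|^2\le Cr_p^{-2}e^{-r_p/2}$, and the Hardy and Poincar\'e inequalities give $\int r_p^{-2}|f-\bar f_i|^2\le C\int|df|^2$. Outside these balls $\nabla\sigma=0$. It remains to bound $\sum_i\bar f_i^2\le\int f^2\mu$, where $\mu$ is the sum of the indicator functions of the $B_i(2D_i)$, each divided by its volume.

Let $U=G\mu>0$. Outside $\bigcup_iB_i(4D_i)$, Harnack's inequality gives
$$U\le C\sum_iG(\cdot,p_i)\le C(h_{\vec m}-\phi)\le CM .$$
Inside $B_i(4D_i)$, the $i$-th term of $U$ is at most $C/D_i$. The sum of the other terms is harmonic, so it is bounded by its boundary values. Thus $U\le C$ on $X$. For compactly supported $f$,
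$$\int\frac{f^2\mu}U=\int\langle d(f^2/U),dU\rangle=\int|df|^2-\int\Big|df-\frac fUdU\Big|^2\le\|df\|^2 .$$
The general case follows using the cutoffs $\chi(\rho/R)$.
\end{proof}

\begin{lemma}\label{lem:coer}
Every adjoint-valued $1$-form $u\in W^{1,2}$ satisfies $\|u^\perp\|^2\le C\|d_2^*u\|^2+C\epsilon\|u\|^2$.
\end{lemma}
\begin{proof}
If $u$ is supported outside $\bigcup_iB_i(D_i)$, this follows from \eqref{eq:W1}, as $|[\Phi_0,u]|=|\Phi_0||u^\perp|$. If $u$ is supported in $B_i(2D_i)$, use $|u^\perp|\le C(|[\Phi_0,u]|+|u|/r_p)$, Hardy's inequality on the ball, and \eqref{eq:W2}, in which $|Ric|+|e_0|\le C\epsilon$.

In general take functions $\theta_0,\dots,\theta_k$ with these supports such that $\sum\theta_i^2=1$ and $\sum|d\theta_i|^2\le C\epsilon^2$. By \eqref{eq:IMS}, $\sum\|d_2^*(\theta_iu)\|^2\le\|d_2^*u\|^2+C\epsilon^2\|u\|^2$. Adding the estimates for the $\theta_iu$ proves the lemma.
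\end{proof}

\subsection{The Linear Equation}

\begin{proposition}\label{prop:mod}
There is $\gamma\in(0,\frac14]$, depending only on the original metric, $s_0$ and $M$, such that for small $\epsilon$ there are linear maps $Q_0:Y\to Z$ and $\zeta:Y\to\cH$ with
$$d_2Q_0f=f-\zeta(f)\sigma,\qquad\|Q_0f\|_Z\le C\|f\|_Y .$$
Moreover, for all $\omega\in\cH$,
\begin{equation}\label{eq:zeta}
|\langle\zeta(f),\omega\rangle_{L^2}-\langle f,\omega\sigma\rangle_{L^2}|\le C\|f\|_Y\|\omega/w\| .
\end{equation}
\end{proposition}
\begin{proof}
Assume $\epsilon\le\gamma^2$. Until $\gamma$ is fixed, all constants are independent of it.

\emph{1. The component along $\sigma$.} Let $\zeta'(f)$ be the $L^2$ projection of $\langle f,\sigma\rangle$ to $\cH$. Apply lemma \ref{lem:ab} to $\langle f,\sigma\rangle-\zeta'(f)$ to get a real pair $v_0=(a,\psi)$. Then
$$f_1:=f-\zeta'(f)\sigma-d_2(v_0\sigma)=f^\perp+*(a\wedge\nabla\sigma)+\psi\nabla\sigma$$
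is pointwise orthogonal to $\sigma$. Lemma \ref{lem:trace}, applied to $|v_0|$, gives $\|v_0\sigma\|_Z+\|wf_1\|\le C\|f\|_Y$.

\emph{2. The transverse component.} By \eqref{eq:W2} and the Lax--Milgram theorem there is a unique $u\in W^{1,2}$ with
$$d_2d_2^*u+4\gamma^2u=f_1 .$$
We estimate it by Agmon's method \cite{A}. Let $w_n=\min\{w,n\}$, so that $|dw_n|\le\gamma w_n$, and test the equation against $w_n^2u$. Using \eqref{eq:IMS}, then $f_1\perp\sigma$, then lemma \ref{lem:coer},
$$\|d_2^*(w_nu)\|^2+3\gamma^2\|w_nu\|^2\le\|wf_1\|\,\|w_nu^\perp\|\le C\|wf_1\|\big(\|d_2^*(w_nu)\|+\gamma\|w_nu\|\big).$$
Put $v_1=d_2^*u$ and let $n\to\infty$. We obtain $\|wv_1\|+\gamma\|wu\|\le C\|f\|_Y$.

Now $d_2v_1=f_1-4\gamma^2u$ and $|d_1^*v_1|\le C\epsilon|u|$. So $wv_1$ and its image under the elliptic operator $d_2\oplus d_1^*$ are bounded in $L^2$ by $C\|f\|_Y$. Elliptic regularity and \eqref{eq:W3}, with cutoffs, give the same bound for $wv_1$ in $W^{1,2}$, hence in $L^3$. Thus $\|v_1\|_Z\le C\|f\|_Y$.

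\emph{3. Removing the remainder.} Put $Q'f=v_0\sigma+v_1$ and $\mathcal Ef=4\gamma^2u$. We have shown that
$$d_2Q'f=f-\mathcal Ef-\zeta'(f)\sigma,\qquad\|\mathcal Ef\|_Y\le C\gamma\|f\|_Y .$$
Fix $\gamma$ with $C\gamma\le\frac12$, and set $Q_0=Q'(1-\mathcal E)^{-1}$ and $\zeta=\zeta'(1-\mathcal E)^{-1}$.

\emph{4. Proof of \eqref{eq:zeta}.} Let $v=Q_0f$. The left side of \eqref{eq:zeta} is $|\langle d_2v,\omega\sigma\rangle_{L^2}|$. We have $\omega\sigma\in W^{1,2}_{loc}\cap L^2$ and $v/\rho\in L^2$, so the cutoffs $\chi(\rho/R)$ justify integrating by parts. Since $\omega$ is closed and coclosed and $[\Phi_0,\sigma]=0$, we have $|d_2^*(\omega\sigma)|\le C|\omega||\nabla\sigma|$. By lemma \ref{lem:trace},
$$|\langle d_2v,\omega\sigma\rangle_{L^2}|\le C\big\|w|v|\nabla\sigma\big\|\,\|\omega/w\|\le C\|v\|_Z\|\omega/w\| .$$
\end{proof}

From now on $\gamma$ is fixed. We remove $\zeta$ under the hypothesis
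\begin{equation}\label{eq:K}
\|e^{-\gamma r_p}\omega\|\le K|\omega|_p\qquad\text{for all }\omega\in\cH .
\end{equation}

\begin{proposition}\label{prop:lin}
Assume \eqref{eq:K}, and let $\epsilon$ be small depending on $K$. Then there is a linear map $Q:w^{-1}L^2\to Z$ with $d_2Qf=f$ and $\|Qf\|_Z\le C_K\|wf\|$.
\end{proposition}
\begin{proof}
Let $T$ be large and $\epsilon\le1/(3T)$. For $\omega\in\cH$ let $c_i$ be the vector dual to $\omega(p_i)$. Let $v_\omega$ equal $\chi(r/T)t_{c_i}$ on each $B_i(2T)$ and vanish elsewhere. The supports are disjoint, so $\|v_\omega\|_Z\le C_T|\omega|_p$. On these balls the coefficients of $d_2$ differ from those of the Euclidean BPS operator by at most $C_T\epsilon$. Hence \eqref{eq:trans} gives
$$\|d_2v_\omega\|_Y\le(CT^{-3/2}+C_T\epsilon)|\omega|_p .$$

By interior estimates, the components of $\omega$ in normal coordinates have Euclidean Laplacian at most $C_T\epsilon\|\omega\|_{L^2(B_i(3T))}$ on $B_i(2T)$. So their spherical means agree with their values at $p_i$ up to an error of the same form. As $\kappa$ is radial, \eqref{eq:trans} and Cauchy--Schwarz give
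$$\langle d_2v_\omega,\omega\sigma\rangle_{L^2}\ge2\pi|\omega|_p^2-C_T\epsilon|\omega|_p\|\omega/w\| .$$
Combine these two estimates with \eqref{eq:zeta} and \eqref{eq:K}. Choosing first $T$ and then $\epsilon$,
$$\langle\zeta(d_2v_\omega),\omega\rangle_{L^2}\ge\big(2\pi-K(CT^{-3/2}+C_T\epsilon)\big)|\omega|_p^2\ge|\omega|_p^2 .$$
So $\omega\mapsto\zeta(d_2v_\omega)$ is an automorphism of $\cH$.

Given $f\in w^{-1}L^2\subset Y$, let $\omega$ solve $\zeta(d_2v_\omega)=\zeta(f)$. By \eqref{eq:zeta},
$$|\omega|_p^2\le\langle\zeta(f),\omega\rangle_{L^2}\le C\|wf\|\,\|\omega/w\|\le CK\|wf\|\,|\omega|_p .$$
Then $Qf=v_\omega+Q_0(f-d_2v_\omega)$ has the required properties.
\end{proof}

\subsection{The Nonlinear Terms}\label{ss:non}

\begin{proposition}\label{prop:glue}
For each $K$ there is $\epsilon_K>0$ with the following property. Let $(A_0,\Phi_0)$ come from an $\epsilon$-admissible Dirac monopole which satisfies \eqref{eq:K}, with $\epsilon\le\epsilon_K$. Then there is $v$ with $\|v\|_Z\le C_K\epsilon$ such that $(A,\Phi)=(A_0,\Phi_0)+v$ is gauge equivalent to a smooth, irreducible, unobstructed monopole. It has mass $\vec m$ and charges $\frac1{4\pi}\int_{\Sigma_j(r)}*d\phi$, for large $r$. Its Higgs field vanishes somewhere in each $B_i(C_K\epsilon^{1/2})$ and nowhere else.
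\end{proposition}
\begin{proof}
\emph{1. Existence.} By \eqref{eq:N} and proposition \ref{prop:lin}, for small $\epsilon$ the map $f\mapsto-e_0-N(Qf,Qf)$ is a contraction of a ball of radius $C\epsilon$ in $w^{-1}L^2$. Let $f$ be its fixed point and $v=(a,\psi)=Qf$. Then $(A,\Phi)$ is a $W^{1,2}_{loc}$ solution of \eqref{eq:mon}, and we may assume $\|v\|_Z\le1$.

By Uhlenbeck's theorem \cite{U}, a $W^{1,2}$ connection in dimension $3$ can be put in Coulomb gauge on small balls by $W^{2,2}$, hence continuous, gauge transformations. In these gauges \eqref{eq:mon} is an elliptic system with quadratic nonlinearity. So the solution is smooth in them, and so are the transition functions. Also
$$\nabla_A\Phi=\nabla\Phi_0+\nabla\psi+[a,\Phi_0]+[a,\psi]\in L^2 .$$

\emph{2. Mass, charge and zeros.} Work on balls $B$ of a fixed small radius. The last formula bounds $\beta=|\nabla_A\Phi|$ in $L^2(B)$, uniformly in $B$. The Bochner formula for monopoles \cite{JT,FO} gives $\Delta\beta\le C(|Ric|+\beta)\beta$ weakly. The coefficient is bounded in $L^2(B)$ and $2>\frac32$, so Moser iteration gives $\beta\le C$. As $\Phi$ is bounded in $L^6(B)$, also $|\Phi|\le C$.

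Therefore $\nabla\psi=\nabla_A\Phi-\nabla\Phi_0-[a,\Phi]$ is bounded in $L^6(B)$. The Gagliardo--Nirenberg inequality gives
$$\sup_B|\psi|\le C\|\psi\|_{L^6(B)}^{1/2}.$$
Thus $|\psi|\le C_K\epsilon^{1/2}$ on $X$, and $\psi\to0$ uniformly at infinity. So the mass is $\vec m$. Outside the balls $B_i(C_K\epsilon^{1/2})$, with a larger $C_K$, the segment from $\Phi_0$ to $\Phi$ avoids zero. This identifies the charges with the degrees of $L$. It also shows that the eigenline of $\Phi$ has degree one on the boundary of each of these balls. Hence $\Phi$ vanishes inside, and it is not a multiple of a parallel section.

\emph{3. The cokernel.} The linearization at $(A,\Phi)$ is $\tilde d_2=d_2+2N(v,\cdot)$. By \eqref{eq:N}, $\tilde d_2Q$ is invertible on $w^{-1}L^2$ for small $\epsilon$. So every compactly supported $f'\in L^2$ equals $\tilde d_2v'$ for some $v'\in Z$. Let $u\in L^2$ satisfy $\tilde d_2^*u=0$. Since $v'/\rho\in L^2$, integration by parts gives $\langle f',u\rangle_{L^2}=0$. Hence $u=0$.
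\end{proof}

\subsection{Conclusion of the Proofs}

\begin{proof}[Proof of theorem \ref{th:2}]
Take $s_0=m_0/2$, $s=m/2$ and $M=3$. In the metric $s^2g$ the masses lie in $[2,2+2/R]$, while the $\rho(p_i)$ and the mutual distances are at least $R/2$. The form $*d\phi$ is unchanged. Put $D_i=c_0R/20$.

By \eqref{eq:G}, $|\phi-2|\le Ck/R$ outside $\bigcup_iB_i(D_i/2)$. With interior estimates, this shows that for large $R$ the Dirac monopole is $\epsilon$-admissible with $\epsilon=Ck/R$, whatever the flat twist. The last inequality in \eqref{eq:reg} is scale invariant, and $\int e^{-2\gamma r_p}\le Ck$. So \eqref{eq:K} holds with constant $Ck^{1/2}K$. For large $R$, apply proposition \ref{prop:glue} and scale back.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:1}]
Rescale $g$ so that $\min_jm_j=3$. This does not affect $k_*$. Take $s=s_0=1$ and $M=\max_jm_j$, which fixes $\gamma$.

Consider the tuples $q=q^n$ of proposition \ref{prop:bal}, for fixed numbers of points on the ends, and write $R=R_n$. On $\{\rho\le R/2\}$ we have $r_q\ge cR$. Interior estimates and lemma \ref{lem:doub} give
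\begin{align*}
\|e^{-\gamma r_q}\omega\|^2&\le C\sup_{\rho\ge R/2}|\omega|^2+e^{-cR}\|\omega\|^2\\
&\le CR^{-3}I_\omega(R/4)+CR^{n_0}e^{-cR}I_\omega(R)\ \le\ CR^{-3}I_\omega(R)\ \le\ K^2|\omega|_q^2,
\end{align*}
with $K$ independent of $n$. Take radii $D_i=c'R$ with $c'$ small. Then $\sum_iD_i^{-2}\to0$ as $n\to\infty$. By \eqref{eq:G}, the function $\sum_iG(\cdot,q_i)$ and its gradient tend to $0$ uniformly outside $\bigcup_iB(q_i,D_i)$.

\emph{Equal masses.} Given $k_j\ge k_*$, use tuples with $k_j$ points on the $j$-th end. Here $h_{\vec m}=3$, so $\Pi(\phi)=\mathcal U(q)=0$. For large $n$ the Dirac monopole is $\epsilon_K$-admissible. Proposition \ref{prop:glue} and remark \ref{rem:count} give the monopole. So $k_0=k_*$ works, which proves items 1 and 2.

\emph{General masses.} Use tuples with $k_*$ points on each end. Fix $n$ so large that $(\sum_iD_i^{-2})^{1/2}$, and the $C^1$ norm of $4\pi\sum_iG(\cdot,q_i)$ outside $\bigcup_iB(q_i,D_i)$, are both less than $\frac12\min\{1,\epsilon_{2K}\}$. Let $\mathcal C$ and $\phi'$ be given by proposition \ref{prop:bag} with $n_j=k_j-k_*$. All limits below are taken as $\min_jk_j\to\infty$.

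Since $\phi'\to2$ on $X_0$, we have $\Pi(\phi')\to0$. Since $q$ is a regular zero of $\mathcal U$, there are tuples $q'\to q$ with $\mathcal U(q')=-\Pi(\phi')$. For $p=q'\cup\mathcal C$, the function \eqref{eq:phi} is
$$\phi=\phi'-4\pi\sum_iG(\cdot,q'_i),$$
and $\Pi(\phi)=0$. By remark \ref{rem:count} it defines a Dirac monopole with charges $k_j$.

We have $\sum_{y\in\mathcal C}D_y^{-2}\le C\sum_jn_j^{-1/3}\to0$ and $D_y/\rho(y)\to0$. Together with item 2 of proposition \ref{prop:bag}, this shows that the Dirac monopole is eventually $\epsilon_{2K}$-admissible.

Finally, $e^{-\gamma r_p}\le e^{-\gamma r_{q'}}+e^{-\gamma r_{\mathcal C}}$. By dominated convergence $\|e^{-\gamma r_{\mathcal C}}\omega\|\to0$, uniformly on the unit sphere of the finite dimensional space $\cH$. As $|\omega|_p\ge|\omega|_{q'}\to|\omega|_q$, condition \eqref{eq:K} eventually holds with constant $2K$. Proposition \ref{prop:glue} completes the proof.
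\end{proof}

\section{Small Charges}\label{sec:small}

This section proves theorem \ref{th:3}.

\begin{proof}[Proof of the inequalities]
Let $(A,\Phi)$ be an irreducible monopole and $U=h_{\vec m}-|\Phi|$. Where $\Phi\ne0$ put $\hat\Phi=\Phi/|\Phi|$. Since $\nabla_A^*\nabla_A\Phi=0$, we have $\Delta U=|\Phi||\nabla_A\hat\Phi|^2\ge0$ there. Also $U>0$ at the zeros of $\Phi$, and $U\to0$ at infinity. By the strong maximum principle either $U>0$ or $U\equiv0$. In the second case $\hat\Phi$ would be parallel, so $U>0$.

Take $r_1$ with $\Phi\neq0$ on $\{\rho\ge r_1\}$, and a regular value $t$ of $U$ on this region with $0<t<\min_{\Sigma_j(r_1)}U$. The part $\Gamma$ of $\{U=t\}$ beyond $\Sigma_j(r_1)$ is a nonempty compact surface. For large $r$, apply the divergence theorem on the part of $\{U<t,\ r_1<\rho<r\}$ in the $j$-th end. This gives
$$\int_{\Sigma_j(r)}*d|\Phi|-4\pi\Lambda_j(\vec m)=-\int_{\Sigma_j(r)}*dU\ge\int_\Gamma|dU|>0 .$$
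The form $*d|\Phi|=\langle F_A,\hat\Phi\rangle$ differs from $4\pi$ times the Chern form of the eigenline by $O(|\nabla_A\hat\Phi|^2)$. As $\nabla_A\Phi\in L^2$, the first integral tends to $4\pi k_j$ along a sequence $r\to\infty$. Hence $k_j>\Lambda_j(\vec m)$.
\end{proof}

Adding a common constant to the masses does not change $*d\phi$. So by theorem \ref{th:2}, for items 1 and 2 it is enough to find a regular zero of $\fb_{\vec m}$ with the required fluxes.

\begin{proof}[Proof of item 1]
The class of $\Sigma_1(r)$ generates $H_2(X,\Z)\cong\Z$, because a line joining the two ends meets it once. Let $h=h_{(1,0)}$, so that $dh$ spans $\cH$. Let $\theta$ be a function which passes from $0$ to $1$ far out on the first end, beyond all the points. For $\eta=d\theta$ we have $u_\eta=h-\theta$, and \eqref{eq:per} becomes
$$\frac1{4\pi}\int_{\Sigma_1(r)}*d\phi=\Lambda_1+\sum_ih(p_i).$$
Put $k=k_1+k_2$. Since $\Lambda_1+\Lambda_2=0$, the inequalities say that $k\geq1$ and $(k_1-\Lambda_1)/k\in(0,1)$. By Hopf's lemma, the level set of $h$ at this value has a point where $dh\ne0$. Any $k$ distinct points of the level set near it form a regular zero with fluxes $k_1,k_2$.
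\end{proof}

\begin{proof}[Proof of item 2]
We may assume $b\ge1$. A zero is found by a degree argument, as in Jacobi inversion; compare \cite[Proposition 3.8]{WK} for cylindrical ends. The additional point is to make the zero regular.

As $l=1$, the map $H^1_c(X,\R)\to H^1(X,\R)$ is injective. So there are disjoint loops $\ell_1,\dots,\ell_b$ with $\det\big(\int_{\ell_i}\eta_j\big)\ne0$. Let $p_i$ run over $\ell_i$ for $i\le b$, and fix the other points away from the loops. This defines a map $\iota$ from the torus $\mathbb T^b$ to the space of $k$-tuples of distinct points. By \eqref{eq:per}, the degree of $\fb_{\vec m}\circ\iota$ is this determinant, up to sign. Hence every small perturbation of $\iota$ meets $\fb_{\vec m}^{-1}(0)$. It remains to perturb $\iota$ off the critical set, which consists of the $p$ with $|\omega|_p=0$ for some $\omega$ in the unit sphere $S(\cH)$.

Near a zero $x$ of $\omega\in S(\cH)$, write $\omega=du$ with $u$ harmonic and $u(x)=0$. By strong unique continuation, $u$ vanishes to a finite order $n\ge2$. Its leading Taylor polynomial is harmonic, so it is not a multiple of a power of a real linear form. Hence two of the partial derivatives of $u$ of order $n-1$ vanish at $x$ and have independent differentials there.

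Applying this at each $p_i$, we see that $\{(\omega,p):|\omega|_p=0\}$ is covered by countably many submanifolds of $S(\cH)\times X^k$ of codimension $2k$, that is, of dimension $b-1+k$. For $k\ge b$ we have $b+(b-1+k)<3k$. By transversality, a generic perturbation of $\iota$ misses their projections to $X^k$.
\end{proof}

\end{document}
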